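\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\e{\epsilon}
\def\w{\omega}
\def\p{\partial}
\def\ti{\tilde}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\ca{\mathcal{A}}
\def\cl{\mathcal{L}}
\def\cm{\mathcal{M}}
\def\cn{\mathcal{N}}
\def\cv{\mathcal{V}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Classification of integrable isotropic curve flows}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Write $\R^{n+1,n}$ for $\R^{2n+1}$ with the form $\langle v,w\rangle=\sum_i(-1)^{n+i-1}v_iw_{2n+2-i}$. Following Terng and Wu \cite{TW16}, let $\cm_{n+1,n}$ be the space of curves $\g$ such that $\g,\ldots,\g_x^{(2n)}$ are linearly independent, the form vanishes on the span of $\g,\ldots,\g_x^{(n-1)}$, and $\langle\g_x^{(n)},\g_x^{(n)}\rangle=1$. Such a curve has a unique frame $g\in O(n+1,n)$ with $ge_1=\g$ and $g^{-1}g_x=b+u$, where
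$$b=\sum_{i=1}^{2n}e_{i+1,i},\qquad u=\sum_{i=1}^nu_i(e_{n+1-i,n+i}+e_{n+2-i,n+1+i}).$$
The $u_i$ are the \emph{isotropic curvatures}, and $V_n$ denotes the space of matrices of the shape of $u$. An \emph{isotropic curve flow} is an equation
$$\g_t=gCe_1,$$
where $C$ is an $o(n+1,n)$-valued differential polynomial in $u$ such that $[\p_x+b+u,C]\in V_n$. Then $g^{-1}g_t=C$ and $u_t=[\p_x+b+u,C]$. The entries $C_{n+i,n+1-i}$, $1\le i\le n$, are arbitrary and determine $C$ (\cite[\S3]{TW16}).

Give $\p_x^ju_i$ the weight $2i+j$. We use the following terms.
\begin{itemize}
\item A flow has \emph{order} $s$ if $C_{ij}$ has weight $s+j-i$. Every flow is a finite sum of such flows. A non-zero one is a multiple of $\g_t=\g_x$ or has $s\ge3$.
\item A functional $H=\oint h(u)dx$ has \emph{order} $s\geq 1$ if $h$ has weight $s+1$. Its \emph{Hamiltonian flow} is defined by $\delta H=\oint\tr(C\delta u)dx$ and has order $s$. This is the second Poisson structure of \cite[\S6]{TW16}.
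\item A flow of order $s$ is \emph{dispersive} if the constant matrix $D$ in the linear part $(u_i)_t=\sum_jD_{ij}\p_x^{s+2i-2j}u_j+\cdots$ of its curvature equation is invertible.
\end{itemize}

The main theorem of \cite{TW16} produces two sequences of commuting Hamiltonian flows on $\cm_{n+1,n}$, of B-type and A-type. It leaves open which other flows are integrable. We answer this for dispersive Hamiltonian flows, in every dimension and of every order. The answer is the table below. Here $\e_1,\ldots,\e_n$ is the standard basis of $\R^n$, the vector $\a_0$ is the affine root of section \ref{sE}, and $\psi$ is the pure spinor of the osculating isotropic $n$-plane.

\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c|c}
type & $n$ & $\a_0$ & algebra & moment & orders $s$\\ \hline
B & $\ge2$ & $\e_1+\e_2$ & $\hat B_n^{(1)}$ & $\g\wedge\g_x$ & odd\\
A & $\ge1$ & $2\e_1$ & $\hat A_{2n}^{(2)}$ & $\g\otimes\g$ & odd, $2n+1\nmid s$\\
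D & $\ge1$ & $\e_1$ & $\hat D_{n+1}^{(2)}$ & $\g$ & odd\\
S & $1,2,4$ & $\frac12\sum\e_i$ & $\hat A_2^{(2)},\hat A_4^{(2)},\hat F_4^{(1)}$ & $\psi$ & prime to $6,10,6$
\end{tabular}
\end{center}

\noindent For $n=1$ we read $\hat D_2^{(2)}=\hat A_1^{(1)}$. This is the KdV hierarchy, which is counted as B-type in \cite{TW16}. Our results are as follows.
\begin{enumerate}
\item[(a)] Each row gives a hierarchy of commuting isotropic curve flows, infinitely many of them dispersive. It consists of exactly those Hamiltonian flows for which the moment is a conserved density (Theorem \ref{exist}).
\item[(b)] Suppose a dispersive Hamiltonian flow of order $s\ge3$ commutes with a \emph{single} non-zero isotropic curve flow of order $r\ne1,s$. Then it belongs to one of these hierarchies, and every isotropic curve flow commuting with it is a linear combination of flows of that hierarchy (Theorem \ref{main}).
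\item[(c)] For $n\ge2$, the flow
\begin{equation}\label{third}
\g_t=\g_{xxx}+cu_1\g_x-(nc+3)(u_1)_x\g
\end{equation}
commutes with a non-zero flow of order $\ne1,3$ if and only if $c$ is one of $-\frac3n$, $-\frac6{2n+1}$, $-\frac3{n+1}$, or $n=2$ and $c=-\frac95$ (Corollary \ref{cor3}).
\end{enumerate}

The main result is (b). The second flow there need not be Hamiltonian or dispersive. For the first flow, dispersiveness cannot be omitted (Example \ref{vir}). We do not know whether the Hamiltonian assumption can be omitted, or whether one may allow an independent second flow with $r=s$.

The curvature equations in (a) are Drinfeld--Sokolov equations \cite{DS84}, and (a) is a geometric form of results of \cite{DS84} and of Feigin and Frenkel \cite{FF95,FF96}. The classical series are studied further in \cite{DKV18,LV21,TW19}. The S-type hierarchy for $n=1$ is the Sawada--Kotera hierarchy, which is known to describe motions of plane curves \cite{CQ02}.

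The closest predecessor of (b) is the classification of scalar homogeneous equations of all orders by Sanders and Wang \cite{SW98}. It covers the curvature equations for $n=1$ and relies on a Diophantine theorem of Beukers. For two components, Mikhailov, Novikov and Wang \cite{MNW26} treat polynomial systems more general than ours. They obtain integrability conditions in all odd orders and classify the hierarchies that begin in order $3$ or $5$. They conjecture that the remaining ones are linearizable by differential substitutions. For general systems, one symmetry does not imply integrability \cite{BSW98}.

We use the symbolic calculus of Gel'fand and Dikii, as in \cite{SW98,MNW26}, and a formal linearization in the spirit of Zakharov and Schulman \cite{ZS80}. The exponential conservation laws are the screening charges of \cite{FF96}. The idea that exponential systems force Cartan matrices goes back to Shabat and Yamilov \cite{SY81}. The new step is Theorem \ref{new}, where an additional exponential conservation law is extracted from one symmetry.

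In section \ref{sM} we pass to Miura coordinates, and in section \ref{sE} we list the possible exponential conservation laws. Result (a) is proved in section \ref{sH}. Sections \ref{sL} and \ref{sN} lead to Theorem \ref{new}, and results (b) and (c) are proved in section \ref{sC}.

\section{Isotropic curve flows in Miura coordinates}\label{sM}

In this section we rewrite an isotropic curve flow as an equation $\phi_t=K(\phi_x)$ for a map $\phi$ into $\R^n$.

Identify a diagonal matrix in $o(n+1,n)$ with the vector of its first $n$ entries, so that $\frac12\tr(pq)$ is the Euclidean product $(p,q)$. Put $b_i=e_{i+1,i}+e_{2n+2-i,2n+1-i}$ for $1\le i\le n$. Then $b=\sum b_i$ and $[p,b_i]=(\a_i,p)b_i$, where
$$\a_i=\e_{i+1}-\e_i\quad(i<n),\qquad\a_n=-\e_n.$$
Write $\p=\p_x$. For diagonal $p(x)$ there is a unique unipotent upper triangular $\triangle\in O(n+1,n)$ such that $\triangle(\p+b+p)\triangle^{-1}=\p+b+u$ with $u\in V_n$. Both $\triangle$ and $u$ are differential polynomials in $p$ (\cite{DS84}, \cite[\S4]{TW16}). The Miura map $p\mapsto u$ respects weights if $\p^jp$ has weight $j+1$.

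Where the leading principal minors of a frame $g$ are positive, it has a Gauss decomposition $g=g_-\triangle^{-1}$. Here $g_-$ is lower triangular with diagonal $e^\phi$, and $\triangle$ is unipotent upper triangular. Then $g_-^{-1}(g_-)_x=b+p$ with $p=\phi_x$, so $\triangle$ is the matrix above. Solving this equation for $g_-$ shows that every $\phi$ occurs.

\begin{prop}\label{miura}
An isotropic curve flow of order $s$ induces an equation
$$\phi_t=K=M\p^s\phi+\text{non-linear terms},$$
where $K$ is a real differential polynomial in $p$ of weight $s$. The map sending the flow to $K$ is injective and preserves commutators. Moreover:
\begin{enumerate}
\item[(i)] $(\a_i,K)=(\p+(\a_i,p))f_i$ for some differential polynomials $f_i$ in $p$.
\item[(ii)] For the Hamiltonian flow of $H$ we have $2K=\delta H/\delta p$.
\item[(iii)] $M$ is conjugate to $D$.
\end{enumerate}
\end{prop}

\begin{proof}
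The matrix $C_-=g_-^{-1}(g_-)_t=\triangle^{-1}C\triangle+\triangle^{-1}\triangle_t$ is the lower triangular part of $\triangle^{-1}C\triangle$, and $K$ is its diagonal. Commutators are preserved because $\phi$ is a local function of the curve. We have $p_t=[\p+b+p,C_-]$. The $b_i$-component of this equation is (i), with $f_i$ the $b_i$-component of $C_-$. If $K=0$, a non-zero entry $f$ of $C_-$ nearest to the diagonal would satisfy $(\p+(\a,p))f=0$ for a root $\a$. This is impossible, so $C_-=0$ and the flow is zero.

Put $\zeta=(\delta\triangle)\triangle^{-1}$. Then $\delta u=\triangle\,\delta p\,\triangle^{-1}+[\zeta,\p+b+u]$. Both $\zeta$ and $[\p+b+u,C]$ are strictly upper triangular, so $\oint\tr(C\delta u)=\oint\tr(K\delta p)$. This gives (ii).

The linear part of the Miura map sends $\xi e^x$ to $(N\xi)e^x$, where $N\xi=\xi+[\zeta,b]-\zeta$ for some strictly upper triangular $\zeta$. If $N\xi=0$, the highest non-zero superdiagonal of $\zeta$ would vanish, so $\zeta=0$ and $\xi=0$. Thus $N$ is invertible, and $DN=NM$.
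\end{proof}

\section{Exponential conservation laws}\label{sE}

Throughout sections \ref{sE}, \ref{sL} and \ref{sN}, $K$ comes from a dispersive Hamiltonian flow of order $s\ge3$. Its linearization $\ell$ with respect to $p$ is then self-adjoint. So $M$ is real and invertible, and $M^t=(-1)^{s-1}M$. In particular $M$ is diagonalizable over $\C$. We extend $(\,,)$ bilinearly to $\C^n$.

Let $\ca$ be the algebra of complex differential polynomials in $p$. Let $\hat\ca$ be the completion, with respect to degree, of the algebra of differential polynomials in $\phi$. We give $\p^j\phi$ the weight $j$ and write $e^\b=e^{(\b,\phi)}$. Let $X$ be the derivation of $\hat\ca$ that commutes with $\p$ and has $X\phi=K$. An element $F$ is \emph{exact} if $F\in\p\hat\ca$, and \emph{conserved} if $XF$ is exact.

The derivatives $\p/\p\phi_j$ commute with $\p$ and $X$. This has two consequences.
\begin{itemize}
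\item If a finite sum $\sum_\b F_\b e^\b$ with $F_\b\in\ca$ is exact, then so is each term.
\item If $F\in\ca$ has weight at least $2$, then $Fe^\b$ is exact if and only if $F=(\p+(\b,p))w$ for some $w\in\ca$.
\end{itemize}
By Proposition \ref{miura}, each $e^{\a_i}$ is conserved: $Xe^{\a_i}=\p J_i$ with $J_i=f_ie^{\a_i}$.

If $V\in\C[[\phi]]$ has gradient $v$ and Hessian $U$, then $XV=(K,v)$ and
\begin{equation}\label{grad}
\delta(XV)/\delta\phi=UK-\p\,\ell v.
\end{equation}
This expression vanishes when $V$ is conserved.

\begin{lem}\label{ydeg}
Suppose $(\b,\b)\ne0$ and $Xe^\b=\p(fe^\b)$ with $f\in\ca$.
\begin{enumerate}
\item[(i)] $fe^\b$ is not exact.
\item[(ii)] If $e^\xi$ is conserved and $\xi\ne\b$, then $2(\xi,\b)/(\b,\b)\in\Z_{\le0}$.
\item[(iii)] If $(\xi,\phi)$ is conserved, then $(\xi,\b)=0$.
\item[(iv)] If $(\xi,\phi)e^\b$ is conserved, then $\xi=0$.
\end{enumerate}
\end{lem}

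\begin{proof}
Put $y=(\b,p)$ and $T=y_x-\frac12y^2$, and let $\perp$ denote the projection orthogonal to $\b$. Let $\ca_\b$ be the differential algebra generated by $T$ and $p^\perp$. Then $\ca$ is the polynomial ring $\ca_\b[y]$, and $\p y=\frac12y^2+T$. If $w$ has leading term $w_jy^j$, and $c\in\C$, $a\in\ca_\b$, then
\begin{equation}\label{lead}
(\p+cy+a)w=(\tfrac j2+c)w_jy^{j+1}+\text{lower powers of }y.
\end{equation}

The variation $\delta p=\b e^\b/(\b,\b)$ fixes $T$ and $p^\perp$, so it acts on $\ca$ as $e^\b\p_y$. Hence the vanishing of \eqref{grad} for $V=e^\b$ gives $(\b,\b)\p_yK=f\b$. It follows that $K^\perp$ has entries in $\ca_\b$ and that $\p_y(\p+y)f=f$. We have $f\ne0$ because $M$ is invertible. By \eqref{lead}, the degree $j$ of $f$ in $y$ satisfies $(j+1)(\frac j2+1)=1$. So $f\in\ca_\b$. With $c=(\xi,\b)/(\b,\b)$ we obtain
\begin{equation}\label{xiK}
(\xi,K)\in cfy+\ca_\b,\qquad(\xi,p)\in cy+\ca_\b.
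\end{equation}

By \eqref{lead}, $(\p+y)w\in\ca_\b$ only if $w=0$. This proves (i).

In (ii), $(\xi,K)=(\p+(\xi,p))w$ for some $w$. If $2c\notin\Z_{\le0}$, then \eqref{lead} and \eqref{xiK} force $w=f$. The terms linear in $\phi$ then give $M^t\xi=M^t\b$, so $\xi=\b$.

In (iii), $(\xi,K)=\p w$. By \eqref{lead} and \eqref{xiK}, $w\in\ca_\b$, and so $c=0$.

In (iv), integration by parts shows that $((\xi,K)-(\xi,p)f)e^\b$ is exact. The first factor lies in $\ca_\b$, so it vanishes. Its linear term gives $M^t\xi=0$.
\end{proof}

\begin{prop}\label{list}
If $e^{\a_0}$ is conserved and $\a_0\notin\{0,\a_1,\ldots,\a_n\}$, then $\a_0$ is one of the vectors in the table.
\end{prop}

\begin{proof}
Apply Lemma \ref{ydeg}(ii) with $\b=\a_i$. We find $\a_0=\sum\lambda_i\e_i$ with $\lambda_1\ge\cdots\ge\lambda_n\ge0$, where the $\lambda_i$ all lie in $\Z$ or all lie in $\frac12+\Z$. So $(\a_0,\a_0)>0$, and the lemma also applies with $\b=\a_0$. Since the $\a_i$ generate $\Z^n$, it gives $2\lambda_i/(\a_0,\a_0)\in\Z$ for all $i$.

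If $\lambda_j$ is the last non-zero coordinate, then $j\lambda_j^2\le(\a_0,\a_0)\le2\lambda_j$. In the integral case this leaves $\e_1$, $\e_1+\e_2$ and $2\e_1$. In the half-integral case $j=n$. The value $\lambda_n=\frac32$ would require $n=1$ and $\frac43\in\Z$. So all $\lambda_i$ equal $\frac12$, and $4/n\in\Z$.
\end{proof}

\section{Hierarchies of isotropic curve flows}\label{sH}

In this section we prove result (a). Fix a row of the table, and let $\hat{\mathcal G}$ be the corresponding loop algebra. Its Cartan matrix is $(2(\a_i,\a_j)/(\a_i,\a_i))_{0\le i,j\le n}$, and we take $b_0,b_1,\ldots,b_n$ as Chevalley generators of weights $\a_0,\ldots,\a_n$. Grade $\hat{\mathcal G}$ by the vertex $0$. The part of degree $0$ is $o(n+1,n)$. The part of degree $1$ is the irreducible module with highest weight vector $b_0$, relative to the upper triangular matrices.

The \emph{moment} of a curve is $\mu=g\cdot b_0$. For S-type we take $g$ in the identity component and lift it to the spin group. This gives the moments in the table. A flow \emph{preserves the moment} if $\mu_t=(g\cdot w)_x$ for some differential polynomial $w$ in $u$. In that case $\oint\mu\,dx$ is constant when $\mu$ is periodic.

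We quote the following. Put $\Lambda=b+b_0$. The orders in the table are the positive exponents of $\hat{\mathcal G}$, each of multiplicity one. For such $s$, let $\Lambda_s$ span the centralizer of $\Lambda$ in principal degree $s$.

\begin{thm}\label{known}\
\begin{enumerate}
\item[(i)] {\rm(\cite{DS84})} For each positive exponent $s$ there is a non-zero functional $H_s(u)$ of order $s$, and the $H_s$ Poisson commute. The Hamiltonian equation of $H_s$ is the $\hat{\mathcal G}$-KdV flow for the vertex $0$,
$$[\p_x+b+b_0+u,\ \p_t+C+C^{(1)}+C^{(2)}+\cdots]=0,$$
where $C^{(j)}$ is a differential polynomial with values in degree $j$. In Miura coordinates it is the modified flow
$$[\p_x+\Lambda+p,\ \p_t+\Lambda_s+\cdots+K]=0,$$
where the dots have principal degrees between $1$ and $s-1$.
\item[(ii)] {\rm(\cite[\S3]{FF96}, \cite{FF95})} Let $h\in\ca$ have weight $s+1\ge2$. The equation $\phi_t=\delta h/\delta p$ conserves $e^{\a_0},\ldots,e^{\a_n}$ if and only if $\oint h\,dx$ is a multiple of $H_s(u(p))$. Here $H_s=0$ if $s$ is not an exponent.
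\end{enumerate}
\end{thm}

\begin{defn}
The Hamiltonian flow of $H_s$ on $\cm_{n+1,n}$ is the \emph{$s$-th isotropic curve flow} of the given type.
\end{defn}

For B-type and A-type these are the flows of \cite{TW16}.

\begin{thm}\label{exist}
The flows of each type commute, and infinitely many of them are dispersive. A Hamiltonian isotropic curve flow of order $s$ preserves the moment if and only if it is a multiple of the $s$-th flow of that type.
\end{thm}

\begin{proof}
The modified flows commute, so the curve flows commute by Proposition \ref{miura}. The linear terms of the modified equation give $(\operatorname{ad}\Lambda)^sM\xi=\pm[\Lambda_s,\xi]$ for diagonal $\xi$. For $s$ in an arithmetic progression, $\Lambda_s$ is $\Lambda$ times a power of the loop parameter. Since $[\Lambda,\xi]\ne0$ for $\xi\ne0$, $M$ is invertible for these $s$.

The degree $1$ part of the first Lax equation reads $C\cdot b_0=(\p+b+u)\cdot C^{(1)}$. This says $\mu_t=(g\cdot C^{(1)})_x$. Conversely, suppose $\mu_t=(g\cdot w)_x$. Since $\triangle\cdot b_0=b_0$ and $g_-$ is lower triangular, the $b_0$-component of this identity says that $e^{\a_0}$ is conserved. Now apply Theorem \ref{known}(ii).
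\end{proof}

\begin{eg}\label{eg3}{\bf The third flows.}

Let $n\ge2$. For a flow of order $3$, the free entries of $C$ are a multiple of $u_1$ and a constant. So these flows are Hamiltonian and form a plane. By \cite[\S3]{TW16} they are
$$\g_t=a(\g_{xxx}-3(u_1)_x\g)+c(u_1\g_x-n(u_1)_x\g).$$
With $a=1$, the third flows of B-type and A-type have $c=-\frac3n$ and $c=-\frac6{2n+1}$ (\cite{TW16}). By Theorem \ref{exist}, the third flow of D-type is
$$\g_t=\Big(\g_{xx}-\frac3{n+1}u_1\g\Big)_x.$$

For S-type, the order $3$ occurs only when $n=2$. Then $u_1=\frac12(p,p)+(2p_1+p_2)_x$, and $e^{2\a_0}$ is the Wronskian $W$ of the first two components of $\g$. Test the flow on $\phi_1=\phi_2=2\log x$, for which we may take $\g_1=x^2$, $\g_2=x^3$, and $u_1=-2/x^2$. The flux of $e^{\a_0}=x^2$ is $fx^2$ with $f$ of weight $2$, so it is constant. Hence $W_t=0$. On the other hand,
$$(\g_1)_t=-12(a+c)/x,\qquad(\g_2)_t=-6a-14c,\qquad W_t=-(36a+20c)x.$$
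So the third flow of S-type is \eqref{third} with $c=-\frac95$.
\end{eg}

\section{Linearization of dispersive flows}\label{sL}

In this section we linearize $\phi_t=K$ by a formal substitution with rational symbols. We then show that a symmetry confines the poles of these symbols to hyperplanes.

For a set $I$ of indices, put $k_I=\sum_{i\in I}k_i$.

\begin{lem}\label{fermat}
Let $N\ge3$, and let $P=\sum_{i=1}^Na_ik_i^s$ with all $a_i\ne0$. Regard $P$ as a polynomial on the hyperplane $\sum k_i=0$.
\begin{enumerate}
\item[(i)] $P\ne0$. Suppose $k_I$ divides $P$, where $I$ is proper and non-empty. Then $I$ and its complement each have at most two elements, and $k_I$ is a simple factor.
\item[(ii)] Let $N\ge4$, $r\ge3$ and $r\ne s$. Let $\ti P=\sum\ti a_ik_i^r$ with some $\ti a_i\ne0$. If $P$ and $\ti P$ have a common irreducible factor, then $N=4$ and the factor is some $k_i+k_j$.
\end{enumerate}
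\end{lem}

\begin{proof}
The $s$-th powers of at most four pairwise non-proportional binary linear forms are linearly independent. Setting all but three variables to zero, we get $P\ne0$. On $k_I=0$, the sums over $I$ and over its complement depend on separate variables. So both vanish if $k_I$ divides $P$, and this gives the bound on the sizes. At a singular point of $P=0$, all $a_ik_i^{s-1}$ are equal. Such points form finitely many lines, none of them contained in a coordinate hyperplane. So $k_I$ is a simple factor. This proves (i).

Let $Z$ be the zero set of a common irreducible factor. By (i), no $k_i$ vanishes identically on $Z$. Since $Z$ has codimension $2$ in $\C^N$, the differentials of $P$, $\ti P$ and $\sum k_i$ are dependent along it. So at a generic point of $Z$ there is $[\lambda]\in\C P^2$ with
$$\lambda_1a_ik_i^{s-1}+\lambda_2\ti a_ik_i^{r-1}+\lambda_3=0\quad\text{for all }i.$$
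Necessarily $(\lambda_1,\lambda_3)\ne0$, so each $[\lambda]$ allows only finitely many $k$. Hence $N-2=\dim Z\le2$, and $N=4$. We now view $Z$ as a projective plane curve.

If at most two $\ti a_i$ are non-zero, then $Z$ is a line. By the independence of powers, the four forms $k_i$ on this line fall into two proportional pairs. Then $\sum k_i=0$ gives $k_i+k_j=0$ on $Z$.

So assume $\ti a_1\ti a_2\ti a_3\ne0$, and take a point of $Z$ with $k_4=0$. The curve $P=0$ is smooth there. Let $\tau$ be a local parameter.

Suppose $k_1k_2k_3\ne0$ at the point. Write $k_i=k_i(0)e^{x_i(\tau)}$ for $i\le3$. The derivatives $\dot x_i$ at $\tau=0$ are not all equal. With $c_i=a_ik_i(0)^s$ and $\ti c_i=\ti a_ik_i(0)^r$, we have
$$\sum_{i\le3}c_ie^{sx_i}=O(\tau^3),\qquad\sum_{i\le3}\ti c_ie^{rx_i}=O(\tau^3).$$
Both $c$ and $\ti c$ annihilate $(1,1,1)$ and $\dot x$, so they are proportional. The terms in $\tau^2$ now give $(s-r)\sum c_i\dot x_i^2=0$. Thus $\sum c_i\dot x_i^j=0$ for $j=0,1,2$. Some $\dot x_i$ differs from the other two, and then $c_i=0$. This is a contradiction.

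We may therefore assume that the point is $(1,-1,0,0)$. Normalize $k_1=1$, and put $\kappa=k_1+k_2=-k_3-k_4$. Near the point, the equations $P=0$ and $\ti P=0$ take the form
$$\kappa\cdot\text{unit}=\text{const}\cdot k_3^s,\qquad\kappa\cdot\text{unit}=\text{const}\cdot k_3^r.$$
Since $r\ne s$, comparing orders in $\tau$ gives $\kappa=0$ on $Z$.
\end{proof}

The \emph{$d$-th symbol} $F_d$ of $F\in\hat\ca$ is defined as follows. Substitute $\phi=\sum_{i=1}^dt_i\eta_ie^{k_ix}$, and take the coefficient of $t_1\cdots t_de^{zx}$, where
$$z=k_1+\cdots+k_d.$$
It is polynomial in the $k_i$, linear in each $\eta_i\in\C^n$, and symmetric in the pairs $(k_i,\eta_i)$. Weight is the degree of homogeneity in $k$, and $\p$ is multiplication by $z$. The chain rule gives
\begin{equation}\label{chain}
(XF)_d=\sum_{\emptyset\ne I\subset\{1,\ldots,d\}}F_{d-|I|+1}\big((k_I,K_I),(k_j,\eta_j)_{j\notin I}\big),
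\end{equation}
where $K_I=K_{|I|}((k_i,\eta_i)_{i\in I})$. Note that $K_I$ is divisible by $k_i$ for each $i\in I$. We evaluate symbols on eigenvectors, $M\eta_i=\w_i\eta_i$. The terms of \eqref{chain} with $|I|=1$ then add up to $P_dF_d$, where
$$P_d=\sum_{i=1}^d\w_ik_i^s.$$

\begin{defn}
A \emph{rational density} is a sequence $(F_d)_{d\ge1}$ of symmetric multilinear symbols that are rational in $k$. A \emph{rational functional} is such a sequence defined on the hyperplanes $z=0$. Its first term is a constant covector. If a rational density $F$ has no pole along $z=0$, we write $\oint F$ for its restriction.
\end{defn}

Products, $\p^{\pm1}$, and evolutionary derivations such as $X$ act on rational densities by the formulas valid for polynomial symbols. The Leibniz rule and commutation relations continue to hold. Formula \eqref{chain} also defines $X$ on rational functionals. An element $F\in\hat\ca$ without constant term is exact if and only if $\oint F=0$. A rational functional is \emph{conserved} if $XF=0$. Since $P_d\ne0$ on $z=0$ for $d\ge3$,
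\begin{equation}\label{uniq}
XF=0\ \text{ and }\ F_1=F_2=0\quad\text{imply}\quad F=0.
\end{equation}

For $\xi=\sum\xi_i\a_i$, put
$$V^\xi=\sum\xi_i(e^{\a_i}-1),\qquad\sigma(\xi)=\sum\xi_i\a_i\a_i^t.$$
Then $V^\xi$ is conserved, and has gradient $\xi$ and Hessian $\sigma(\xi)$ at $0$.

\begin{prop}\label{lin}
There is a unique $\C^n$-valued rational density $\Phi=\phi+\cdots$ with $X\Phi=M\p^s\Phi$. It has weight $0$, and:
\begin{enumerate}
\item[(i)] $\Phi$ has no pole along $z=0$, and $\Phi_2$ vanishes on $k_1=0$ and on $k_2=0$.
\item[(ii)] A conserved rational functional with no linear term and with quadratic term $\oint(m\p^j\phi,\phi)$ equals $\oint(m\p^j\Phi,\Phi)$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\Phi^\xi=(\xi,\Phi)$. If $M^t\xi=\w\xi$, the equation for $\Phi$ reads
\begin{equation}\label{rec}
(P_d-\w z^s)\Phi^\xi_d=-\sum_{|I|\ge2}\Phi^\xi_{d-|I|+1}\big((k_I,K_I),(k_j,\eta_j)_{j\notin I}\big).
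\end{equation}
With $k_0=-z$, the factor on the left is a polynomial of the kind in Lemma \ref{fermat}, with $N=d+1$. This gives existence, uniqueness and the weight.

Take $d=2$ and $\xi=\eta_0$ with $M\eta_0=\w_0\eta_0$. The factor is then $P=\sum_{i=0}^2\w_ik_i^s$. Since $K$ is a variational derivative with respect to $p$, we have $(\eta_0,K_2)=k_1k_2h$, where the polynomial $h$ is symmetric in the three pairs $(k_i,\eta_i)$. Thus $\Phi_2^{\eta_0}=-k_1k_2h/P$.

Conservation of $V^{\eta_0}$ gives $k_1k_2h+PV_2^{\eta_0}=0$ on $k_0=0$. So if $k_0$ divides $P$, necessarily only once, then it divides $h$. Hence $h/P$ is regular on $k_0=0$, and by symmetry also on $k_1=0$ and $k_2=0$. This proves (i) for $\Phi_2$. For $d\ge3$, the factor in \eqref{rec} is not divisible by $z$, so (i) follows by induction.

In (ii), the quadratic term is conserved by the linear equation $\phi_t=M\p^s\phi$. Hence $\oint(m\p^j\Phi,\Phi)$ is conserved by $X$, and \eqref{uniq} applies.
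\end{proof}

\begin{defn}
A vector $\xi$ is \emph{good} if, for every $d$, the poles of $\Phi_d^\xi$ lie on hyperplanes $k_I=\zeta z$ with $\zeta\in\C$ and $I$ a proper non-empty subset of $\{1,\ldots,d\}$.
\end{defn}

The good vectors form a subspace. In describing such a hyperplane we may replace $I$ by its complement.

\begin{prop}\label{good}
Suppose $X$ commutes with an evolutionary derivation $Y$, where $Y\phi=\ti M\p^r\phi+\cdots$ has entries in $\ca$ of weight $r\ge3$, $r\ne s$. Assume that $\ti M$ is non-zero and diagonalizable. Then there is a good vector $\xi\ne0$ such that, for every $\eta$, the vector $\xi'$ defined by
$$(\xi',\cdot)=\Phi_2^\xi((-1,\cdot),(1,\eta))$$
is also good.
\end{prop}

\begin{proof}
The matrices $M$ and $\ti M$ commute, so we may take the $\eta_i$ to be joint eigenvectors. The density $R=Y\Phi-\ti M\p^r\Phi$ satisfies $XR=M\p^sR$ and $R_1=0$. So $R=0$.

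Choose $\xi\ne0$ with $M^t\xi=\w\xi$ and $\ti M^t\xi=\ti\w\xi$, where $\ti\w\ne0$. Then $\Phi^\xi$ satisfies both \eqref{rec} and its analogue for $Y$. The symbol $\Phi_2^\xi$ is homogeneous in two variables and regular on $z=0$, so its poles are of the allowed kind. Let $d\ge3$. By induction, the right sides of both recursions have only allowed poles. Any other pole of $\Phi_d^\xi$ comes from a common factor of the two polynomials on the left. By Lemma \ref{fermat}(ii), such a factor is some $k_I$. Hence $\xi$ is good.

For the second assertion we may assume $M\eta=\w'\eta$. Define $\varphi(t)\in\C^n$ by $(\varphi(t),\cdot)=\Phi_2^\xi((t,\cdot),(1,\eta))$. By Proposition \ref{lin}, $\varphi$ is regular at $-1$ and vanishes at $0$ and $\infty$. So $\xi'=\varphi(-1)$ is a linear combination of the polar Laurent coefficients of $\varphi$ at its poles $t_0\ne0$. It suffices to show that these coefficients are good.

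Define rational densities $\Gamma$, $\Gamma'$ and an operator $\mathcal D$ by
\begin{gather*}
\Gamma_d=\Phi^\xi_{d+1}(\,\cdots,(1,\eta)),\qquad\Gamma'_d=(\varphi(z),\Phi_d),\\
\mathcal D=X+\w'-\w(z+1)^s,
\end{gather*}
where still $z=k_1+\cdots+k_d$. By \eqref{rec}, $(\mathcal D\Gamma)_d$ consists of the terms with $d+1\in I$ and $|I|\ge2$. Their poles lie on hyperplanes $k_{I'}=\zeta(z+1)$ with $I'$ proper and non-empty in $\{1,\ldots,d\}$. So $\mathcal D\Gamma$ is regular along $z=t_0$. The same holds for $\mathcal D\Gamma'$, because $(z^sM^t+\w'-\w(z+1)^s)\varphi(z)$ is a polynomial and $\Phi_d$ is homogeneous.

We have $\Gamma_1=\Gamma_1'$. For $d\ge2$, $P_d$ is not constant on $z=t_0$, since $t_0\ne0$. So by induction $\Gamma_d-\Gamma'_d$ is regular along $z=t_0$ for all $d$.

Now write $k=z\hat k$ with $\sum\hat k_i=1$, so that $\Phi_d(k)=\Phi_d(\hat k)$, and expand in $z-t_0$. If $\varphi_0$ is a polar coefficient of $\varphi$, then $\Phi_d^{\varphi_0}(\hat k)$ equals the corresponding coefficient of $\Gamma_d(z\hat k)$. Since $\xi$ is good, the poles of the latter lie on hyperplanes $t_0\hat k_I=\zeta(t_0+1)$. Together with Proposition \ref{lin}(i), this shows that $\varphi_0$ is good.
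\end{proof}

\section{Construction of a new conservation law}\label{sN}

In this section we show that a symmetry forces a conserved exponential other than $1,e^{\a_1},\ldots,e^{\a_n}$.

Let $\cv$ be the space of conserved series in $\C[[\phi]]$. A rational functional is \emph{quasi-local} if its poles lie on the hyperplanes $k_I=0$ with $I$ proper and non-empty.

\begin{lem}\label{local}
Every conserved quasi-local functional $F$ of weight $0$ is $\oint V$ for some $V\in\cv$.
\end{lem}

\begin{proof}
It suffices to show that the $F_d$ have no poles, for then they are constant. Subtracting some $\oint V^\xi$, we may assume $F_1=0$. By Proposition \ref{lin}, $F=\frac12\oint(m\Phi,\Phi)$ with $m$ symmetric, and $F_3$ is regular on each $k_i=0$. So through degree $3$, $F$ is given by a cubic polynomial $V(\phi)$. Write its Hessian as $U=m+c(\phi)$.

Suppose we know that $F_4$ has no poles. For $d\ge5$, $P_dF_d$ is then a polynomial by induction, and $P_d$ has no factor $k_I$. So $F_d$ has no poles. It remains to treat $F_4$.

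We have $P_4F_4=-\cn$, where $\cn=(XV)_4$ is a polynomial. By Lemma \ref{fermat}(i),
$$F_4=\frac{Q}{(k_1+k_2)(k_1+k_3)(k_1+k_4)}$$
with $Q$ cubic. A pole on $k_1+k_2=0$ requires
\begin{equation}\label{res}
\w_1+(-1)^s\w_2=\w_3+(-1)^s\w_4=0.
\end{equation}
Assume this. At $(k,-k,l,-l)$ we then have
$$s\big(\w_2(-k)^{s-1}-\w_4(-l)^{s-1}\big)Q=-(k^2-l^2)\cn.$$
We claim that $l^2$ divides $\cn(k,-k,l,-l)$. By symmetry $k^2$ does too. Then the cubic $Q(k,-k,l,-l)$ is divisible by $k^2l^2$, so it vanishes and there is no pole.

To prove the claim, write
$$\ell=M\p^{s-1}+A(p)\p^{s-2}+\big(A_1(p_x)+\tfrac12A_2(p,p)\big)\p^{s-3}+\cdots,$$
where $A,A_1$ are linear and $A_2$ is symmetric bilinear. Let $\ell'[v]$ be the derivative of $\ell$ in the direction $\delta p=v$. For any $V(\phi)$, the linearization $\cl_V$ of \eqref{grad} is $U\ell\p-\p\ell U-\p\ell'[v]\p$ plus a term of order $0$. Its coefficients of $\p^s$ and $\p^{s-1}$ are
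\begin{gather}
[U,M]-A(v),\label{c0}\\
[U,A(p)]-A_2(p,v)-\big(sMU+A(v)+A_1(v)\big)_x.\label{c1}
\end{gather}
Now $\cn(k,-k,l,-l)$ is the quadratic symbol of $(\eta_2,e^{-kx}\cl_V(\eta_1e^{kx}))$ at the pairs $(l,\eta_3),(-l,\eta_4)$. The coefficient of $\p^{s-j}$ contributes a multiple of $k^{s-j}l^j$, and exact terms contribute nothing. Write $N\equiv N'$ if $N-N'\in[gl(n,\C),M]$. By \eqref{res}, $N\equiv0$ implies $(\eta_2,N\eta_1)=0$. So it suffices to show that the quadratic parts of \eqref{c0} and \eqref{c1} are $\equiv0$ up to exact terms.

For $e^{\a_i}$, both coefficients vanish. From \eqref{c0} we get $A(\xi)=[\sigma(\xi),M]$ for all $\xi$. Hence \eqref{c0} is $\equiv0$ for every $V$. Put
$$\Theta(\xi,\eta)=[\sigma(\eta),A(\xi)]-A_2(\xi,\eta).$$
From \eqref{c1} for $e^{\a_i}$ we get $\Theta(\xi,\a_i)=(\xi,\a_i)\Theta_i$ for some matrices $\Theta_i$. The Jacobi identity gives
$$\Theta(\xi,\eta)-\Theta(\eta,\xi)=[[\sigma(\eta),\sigma(\xi)],M]\equiv0.$$
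So $(\a_i,\a_j)(\Theta_i-\Theta_j)\equiv0$. The Dynkin diagram is connected, and therefore $\Theta(\xi,\eta)\equiv(\xi,\eta)\Theta_1$.

Return to the cubic polynomial $V$. Since $\oint XV$ has no cubic term, the linear part of \eqref{c0} vanishes. This says that $N=c(\phi)-\sigma(m\phi)$ commutes with $M$. Hence $[N,A(p)]=[[N,\sigma(p)],M]\equiv0$. Up to exact terms, the quadratic part of \eqref{c1} is therefore
$$[c(\phi),A(p)]-A_2(p,m\phi)\equiv\Theta(p,m\phi)\equiv(\phi_x,m\phi)\Theta_1.$$
The last expression is exact because $m$ is symmetric. This proves the claim.
\end{proof}

\begin{lem}\label{vanish}
Assume that $\cv$ is spanned by $1,e^{\a_1},\ldots,e^{\a_n}$. Let $R$ be a quasi-local functional of weight $-1$ such that $R_1=R_2=0$ and $XR$ has polynomial symbols. Then $R=0$.
\end{lem}

\begin{proof}
Consider \eqref{chain} for $(XR)_{d+1}$ along $k_{d+1}=0$. The terms with $d+1\in I$ and $|I|\ge2$ have poles only on $k_{I'}=0$, with $I'$ proper and non-empty in $\{1,\ldots,d\}$. Since $k_{d+1}$ divides $K_I$, these terms vanish on $k_{d+1}=0$.

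By Lemma \ref{fermat}(i), $R_3$ has at most simple poles, and $k_{d+1}$ does not divide $P_{d+1}$ for $d\ge3$. By induction, $R_{d+1}$ has at most a simple pole on $k_{d+1}=0$. Fix $\eta_{d+1}=\eta$ and take residues. Then $(k_{d+1}R_{d+1})|_{k_{d+1}=0}$, $d\ge1$, is a conserved quasi-local functional of weight $0$ with no linear term. It is zero by Lemma \ref{local} and the assumption on $\cv$. So no $R_d$ has a pole on any $k_i=0$. In particular $R_3$ is a polynomial of degree $-1$, that is, $R_3=0$.

Next put $R'_d=R_{d+1}|_{k_{d+1}=0}$, again with $\eta_{d+1}=\eta$. Then $(XR')_d$ is the restriction of $(XR)_{d+1}$, and $R'_1=R'_2=0$. So $R'$ satisfies the hypotheses of the lemma, and $R'_3=0$ by what we have just proved. Hence $R_4$ vanishes on the four lines $k_i=0$. But $P_4R_4$ is a polynomial, so $(k_1+k_2)(k_1+k_3)(k_1+k_4)R_4$ is a quadratic polynomial. Therefore $R_4=0$.

For $d\ge5$, $P_dR_d$ is a polynomial by induction, and $P_d$ has no factor $k_I$. So $R_d$ is a polynomial of degree $-1$, and $R_d=0$.
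\end{proof}

\begin{thm}\label{new}
Under the hypotheses of Proposition \ref{good}, there is a vector $\a_0\notin\{0,\a_1,\ldots,\a_n\}$ such that $e^{\a_0}$ is conserved.
\end{thm}

\begin{proof}
Suppose not. By \eqref{uniq}, $\cv$ has finite dimension. It is invariant under the $\p/\p\phi_j$, so it is spanned by elements $q(\phi)e^\b$ with $q$ a polynomial. Differentiating such an element shows that $e^\b\in\cv$, so $\b\in\{0,\a_1,\ldots,\a_n\}$. If $q$ is not constant, it also shows that $(\xi,\phi)e^\b\in\cv$ for some $\xi\ne0$. This contradicts Lemma \ref{ydeg}(iii) or (iv). Thus $\cv$ is spanned by $1,e^{\a_1},\ldots,e^{\a_n}$.

If $\xi$ is good, then $\oint\Phi^\xi$ is quasi-local of weight $0$. It is conserved because $X\Phi=M\p^s\Phi$. So Lemma \ref{local} gives $\oint\Phi^\xi=\oint V^\xi$. For the vector $\xi$ of Proposition \ref{good}, it follows that
$$\xi'=\sigma(\xi)\eta=\sum_i\xi_i(\a_i,\eta)\a_i$$
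is good for every $\eta$. Hence some $\a_j$ is good.

Put $E_i=e^{\a_i}-1$. The symbols of $\Phi^{\a_j}-E_j$ vanish on $z=0$. Therefore
$$F=\oint\p^{-1}(\Phi^{\a_j}-E_j)$$
is a quasi-local functional of weight $-1$, with $F_1=0$ and $XF=-\oint J_j$. The symbol $F_2$ is a skew bilinear form divided by $k_1$. So there are constants $c_{il}$ such that
$$R=F-\sum_{i<l}c_{il}\oint E_i\,\p^{-1}E_l$$
has $R_1=R_2=0$. This functional is quasi-local, and $XR=-\oint\Omega$, where
\begin{align*}
\Omega&=J_j+\sum_{i<l}c_{il}(E_iJ_l-E_lJ_i)\\
&=J_j+\sum_{i<l}c_{il}\big(J_i-J_l+(f_l-f_i)e^{\a_i+\a_l}\big).
\end{align*}
By Lemma \ref{vanish}, $R=0$, so $\Omega$ is exact. The coefficients of $J_1,\ldots,J_n$ in the last expression add up to $1$. Separating the exponents, we find that some $J_i=f_ie^{\a_i}$ is exact. This contradicts Lemma \ref{ydeg}(i).
\end{proof}

\section{Classification of isotropic curve flows}\label{sC}

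We now prove results (b) and (c).

\begin{thm}\label{main}{\bf[Classification]}

\noindent For a dispersive Hamiltonian flow of order $s\ge3$ on $\cm_{n+1,n}$, the following are equivalent.
\begin{enumerate}
\item[(i)] It commutes with a non-zero isotropic curve flow of some order $r\ne1,s$.
\item[(ii)] It has a non-zero conservation law $\oint h(u)dx$ of some order $r\ne1,s$.
\item[(iii)] It preserves one of the moments in the table.
\item[(iv)] It is a multiple of the $s$-th flow of B-, A-, D- or S-type.
\end{enumerate}
In this case, the isotropic curve flows that commute with it are exactly the linear combinations of the flows of that type.
\end{thm}

\begin{proof}
Theorem \ref{exist} gives (iii)$\Leftrightarrow$(iv), and Theorem \ref{known} gives (iv)$\Rightarrow$(ii). For (ii)$\Rightarrow$(i), take the Hamiltonian flow of the conservation law.

Assume (i). Let $Y$ be the derivation of the second flow, with $Y\phi=\ti K=\ti M\p^r\phi+\cdots$. Then $r\ge3$, $X\ti K=YK$ and $[M,\ti M]=0$. If $\ti K$ began in degree $d\ge2$, its lowest symbol would be annihilated by the non-zero factor in \eqref{rec}. So $\ti M\ne0$.

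We reduce to the case of diagonalizable $\ti M$. Let $H$ be the Hamiltonian of the first flow. Then $YH$ is a conservation law of order $r+s$. If $YH\ne0$, replace $Y$ by its Hamiltonian flow, whose matrix is real and symmetric or skew. If $YH=0$, then $(M\p^s\phi,\ti M\p^{r+1}\phi)$ is exact, so the real matrix $M\ti M$ is symmetric or skew. Then $\ti M=M^{-1}(M\ti M)$ is a product of commuting diagonalizable matrices.

Theorem \ref{new} and Proposition \ref{list} now give a conserved $e^{\a_0}$ with $\a_0$ in the table. Theorem \ref{known}(ii) gives (iv).

For the last assertion, the homogeneous parts of a commuting flow also commute with $X$. So let $Y$ commute with $X$ and have any order $r\ge3$. We show that $Y$ conserves $e^{\a_0}$ and that $\ti K$ is a variational derivative. The assertion then follows from Theorem \ref{known}(ii) and Proposition \ref{miura}.

Let $0\le i\le n$. The functional $F=\oint Ye^{\a_i}$ is conserved by $X$ and has no linear term. By Proposition \ref{lin}, $F=\oint(m\p^r\Phi,\Phi)$ for some matrix $m$, and hence $F_3=0$ on $k_3=0$. On the other hand $Ye^{\a_i}\in\ca e^{\a_i}$, so $F_3=(\a_i,\eta_3)F_2$ on $k_3=0$. Thus $F_2=0$, and $F=0$. So $Y$ conserves every $e^{\a_i}$. This argument applies to any derivation commuting with $X$ whose value on $\phi$ has entries in $\ca$ of a positive weight.

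Since $X$ conserves $(p,p)$, it conserves $\frac12Y(p,p)=(p,\ti K_x)$. The variational derivative of this density defines a derivation of order $r+1$ that commutes with $X$. Its leading matrix is $N=\ti M+(-1)^r\ti M^t$. Choose $a_i>0$ with $\sum_{i=0}^na_i\a_i=0$. Both this derivation and $Y$ conserve $\sum a_ie^{\a_i}$, which has no linear term and has a positive definite Hessian at $0$. With respect to this Hessian, one of $\ti M$ and $N$ is therefore symmetric and the other is skew. So $\tr(\ti MN)=0$, and
$$\tr(NN^t)=2(-1)^r\tr(\ti MN)=0.$$
Hence $N=0$.

Let $\ti\ell$ be the linearization of $\ti K$ with respect to $p$. Up to sign, $Q=\p(\ti\ell-\ti\ell^*)\p$ is the Lie derivative along $Y$ of the Poisson operator $\p$. So $Q$ is invariant under $X$, that is, $X(Q)=\p\ell Q-Q\ell\p$. If the lowest non-zero part of $Q$ had degree $d\ge1$, its symbol would be annihilated by a polynomial of Lemma \ref{fermat} in $d+2$ variables, which is impossible. The part of degree $0$ is $N\p^{r+1}=0$. Hence $Q=0$. So $\ti\ell$ is self-adjoint, and $\ti K$ is a variational derivative.
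\end{proof}

For the flows \eqref{third}, no dispersiveness assumption is needed.

\begin{cor}\label{cor3}
Let $n\ge2$. The flow \eqref{third} commutes with a non-zero isotropic curve flow of order $\ne1,3$ if and only if $c\in\{-\frac3n,-\frac6{2n+1},-\frac3{n+1}\}$, or $n=2$ and $c=-\frac95$.
\end{cor}

\begin{proof}
By Theorem \ref{main} and Example \ref{eg3}, it suffices to show that \eqref{third} is dispersive unless $c$ takes one of the first three values.

The frame equation is equivalent to $L\g=0$, where
$$L=\p^{2n+1}-\sum_{i=1}^n(\p^{n+1-i}u_i\p^{n-i}+\p^{n-i}u_i\p^{n+1-i}).$$
Put $d=nc+3$ and $G=\p^3+cu_1\p-d(u_1)_x$, so that $\g_t=G\g$. The operator
$$L_t+LG+G^*L=L_t+[L,G]-(c+2d)(u_1)_xL$$
has order at most $2n$ and annihilates $\g$. So it is zero.

Linearize this identity at $u=0$ in the direction $\delta u_i=a_ie^x$, where $a\ne0$ and $Da=0$. Apply the result to $e^{\nu x}$, and put $\lambda=\nu+1$. We have $\delta L\,e^{\nu x}=R(\nu)e^{\lambda x}$ for a non-zero polynomial $R$, and we obtain
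$$(\lambda^3-\nu^3)R(\nu)=a_1\big((c\nu-d)\lambda^{2n+1}-(c\lambda+d)\nu^{2n+1}\big).$$
So $a_1\ne0$. The left side vanishes at $\lambda=e^{i\pi/6}/\sqrt3$, $\nu=-\bar\lambda$. Therefore
$$c\sin\frac{n\pi}3+\sqrt3\,d\sin\frac{(2n+1)\pi}6=0.$$
For $n\equiv0,1,2\pmod3$ this reads $d=0$, $c+2d=0$ and $c+d=0$ respectively. These are the three values of $c$.
\end{proof}

\begin{eg}\label{vir}{\bf Non-dispersive commuting flows.}

Let $n\ge2$. The Hamiltonian flow of a functional of $u_1$ alone is $\g_t=\xi\g_x-n\xi_x\g$ with $\xi=\frac12\delta H/\delta u_1$. Under this flow,
$$(u_1)_t=-\tfrac16n(n+1)(2n+1)\xi_{xxx}+2u_1\xi_x+(u_1)_x\xi.$$
The right side is the second Poisson operator of the KdV equation applied to $\xi$. So the suitably scaled KdV Hamiltonians of $u_1$ give infinitely many commuting Hamiltonian flows. The one of order $3$ has $a=0$ in Example \ref{eg3}, so it lies in none of the four hierarchies. Thus Theorem \ref{main} is false without the word ``dispersive''.
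\end{eg}

\begin{rem}
Lemma \ref{ydeg} and Theorem \ref{new} hold with $\a_1,\ldots,\a_n$ replaced by the simple roots of any irreducible root system, with the same proofs. By Lemma \ref{ydeg}(ii), the vectors $\a_0,\ldots,\a_n$ then define an indecomposable generalized Cartan matrix. Their Gram matrix is positive semi-definite of corank one, so this Cartan matrix is of affine type.
\end{rem}

\end{document}
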